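\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\medskip}
\DeclareMathOperator{\dist}{dist}

\title{Reconstructing the base field from the real part of imaginary multiplicative chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
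\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{abstract}
We prove that in every dimension $d\ge3$, and for all small enough $\beta$, the real part $\cos(\beta\Gamma)$ of imaginary chaos determines the log-correlated field $\Gamma$ up to one global sign and one global multiple of $2\pi/\beta$. Likewise, the Wick square of $\Gamma$ determines it up to one global sign. The dimension threshold is sharp: for the 2D Gaussian free field both statements fail, whatever the value of $\beta$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Throughout, $\Gamma$ is a centred Gaussian random distribution on a bounded domain $U\subset\R^d$ with covariance
\begin{equation}\label{eq:cov}
\log\frac1{|x-y|}+g(x,y),
\end{equation}
where $g$ is smooth on $U\times U$, integrable and bounded from above. For $\beta\in(0,\sqrt d)$ its imaginary chaos $\mu$ is the limit of $\exp(i\beta\Gamma^s+\frac{\beta^2}2\E(\Gamma^s)^2)$, where $\Gamma^s$ is a mollification of $\Gamma$ at scale $s\to0$ \cite{JSW}. We write $\cos(\beta\Gamma)=\Re\mu$, and $\wick{\Gamma^2}$ for the limit of $(\Gamma^s)^2-\E(\Gamma^s)^2$. In statistical physics it is often the real part alone that appears. For instance, it describes the spin field of the critical XOR-Ising model \cite{JSW,AS}.

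Real multiplicative chaos determines its base field \cite{BSS,V}. Aru and Junnila \cite{AJ} proved that for $d\ge2$ the complex field $\mu$ determines $\nabla\Gamma$, and Garban and Sep\'ulveda \cite{GS} studied a discrete version of this problem. It is pointed out in \cite{AJ} that the result cannot hold for $\Re\mu$ alone, and the authors ask what information the real part retains. This is the question we address.

Some loss is unavoidable, because $\cos(\beta\Gamma)$ is invariant under the group
\[\cG_\beta=\{t\mapsto\pm t+2\pi j/\beta:\ j\in\Z\}.\]
One might expect a far greater loss. A continuous function can be reflected, without changing its cosine, on any region bounded by a level set at a height in $(\pi/\beta)\Z$. A log-correlated field crosses all these heights in every open set, so there is a sign to be decided at every place and on every scale. Our main result is that from dimension three on, all these signs are tied together.

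\begin{theorem}[Recovery up to a global symmetry]\label{thm:main}
Let $d\ge3$. There is $\beta_0=\beta_0(d)>0$ such that the following holds for every field $\Gamma$ with covariance \eqref{eq:cov} and every connected open set $V\subset U$.
\begin{enumerate}
\item[(i)] If $0<\beta<\beta_0$, then $\cos(\beta\Gamma)|_V$ determines $\Gamma|_V$ up to $\cG_\beta$.
\item[(ii)] The Wick square $\wick{\Gamma^2}|_V$ determines $\Gamma|_V$ up to $\{\pm1\}$.
\end{enumerate}
\end{theorem}

We say that $X$ determines $\Gamma|_V$ up to a group $\cG$ if there is a measurable map $\Theta$ such that almost surely $\Theta(X)=\gamma\Gamma|_V$ for some random $\gamma\in\cG$. The proof of (i) applies without change to $\Gamma-\pi/(2\beta)$, and so also covers $\sin(\beta\Gamma)$. Since $\cG_\beta$ acts on $\mu$ by the identity or by conjugation, we see that discarding the imaginary part costs only a global sign.

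\begin{corollary}[Recovery of the chaos]
For $d\ge3$ and $\beta<\beta_0$, the field $\Re\mu$ determines the pair $(\Im\mu,\nabla\Gamma)$ up to one common global sign.
\end{corollary}

The assumption on the dimension cannot be weakened to $d\ge2$.

\begin{theorem}[Failure in the plane]\label{thm:plane}
Let $\Gamma$ be the zero boundary Gaussian free field in a bounded simply connected domain $U\subset\R^2$, and let $V\subset U$ be open and non-empty. For no $\beta\in(0,\sqrt2)$ does $\cos(\beta\Gamma)$, observed on all of $U$, determine $\Gamma|_V$ up to $\cG_\beta$. Nor does $\wick{\Gamma^2}$ determine $\Gamma|_V$ up to sign.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:plane} is the easy half, and will not surprise readers familiar with the sign clusters of the free field \cite{L,ALS}. In Theorem~\ref{thm:main}(i) we make no attempt to estimate $\beta_0$, and we do not settle the range $\beta_0\le\beta<\sqrt d$.
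\end{remark}

The method of \cite{AJ} multiplies $\nabla\mu$ by $\bar\mu$. Products of $\cos(\beta\Gamma)$ with itself are even in $\Gamma$, so here the sign has to be carried from place to place instead. For small $\beta$, the cosine tells us a regularization of $\Gamma$ modulo $\cG_\beta$ up to a small error. The sign can thus be carried along any path on which the regularized field stays far from $(\pi/\beta)\Z$. The main work is to show that for $d\ge3$ such paths join most of the high points of the field.

In a plane, symmetry makes level zero critical for percolation, and high points are not connected. We therefore bend a plane, on many scales, towards the side on which the field is larger. A bump of slope $\eps$ raises the field on the surface by order $\eps$. If the bump is conformal, its other effects on the law of that field are of order $\eps^2$. Crossings of the plane at level zero thus become crossings of the bent surface at a high level. A Peierls argument for two copies of the field, in the spirit of \cite{GS}, then fixes the sign globally, and a law of large numbers makes the recovery exact.

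The closest percolation results we know are those of Ding, Gwynne and Zhuang \cite{DGZ}, who found paths of thick points when $d$ is large, and of Duminil-Copin, Rivera, Rodriguez and Vanneuville \cite{DRRV}, who treat smooth fields for $d\ge3$. We use neither. Our bending is inspired by the enhancements of Aizenman and Grimmett \cite{AG} and by the corrugations of Nash \cite{N}.

It remains open whether recovery breaks down as $\beta$ approaches $\sqrt d$, and what exactly the conditional law of $\Gamma$ given $\cos(\beta\Gamma)$ is when $d=2$.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:plane}}

\noindent We first fix some notation. Let $\varphi$ be a smooth radial probability density supported in $B(0,1)$, and put $\varphi_s=s^{-d}\varphi(\cdot/s)$ and $\Gamma^s=\Gamma*\varphi_s$. Let $q\ge0$ be smooth, radial, radially non-increasing and supported in $B(0,1/2)$, with $\int q^2=1$, and put $k=q*q$. By a \emph{white noise} we mean one on $\R^d\times(0,\infty)$ with intensity $s^{-d-1}dy\,ds$. Given such a noise $W$, set
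\[\Gamma_{s,t}(x)=\int_{s<u\le t}q\Big(\frac{x-y}u\Big)W(dy,du),\qquad
\E\,\Gamma_{s,t}(x)\Gamma_{s,t}(x')=\int_s^tk\Big(\frac{x-x'}u\Big)\frac{du}u .\]
The law of this family is invariant under scalings and Euclidean motions. Constants $c,C$ depend only on $d$ and on the auxiliary functions we fix, unless stated otherwise.

We often use Gaussian concentration. If $H$ is $1$-Lipschitz for the supremum norm and $f$ is a continuous Gaussian field with variances at most $\sigma^2$, then each tail of $H(f)-\E H(f)$ beyond $t$ has probability at most $e^{-t^2/2\sigma^2}$. Together with Dudley's bound, this controls the supremum of a smooth Gaussian field over a ball whose radius is its scale of smoothness. We use such bounds without comment. Finally, $\|Y\|_*=\inf\{t>0:\E e^{|Y|/t}\le2\}$.

\subsection{Connecting the high points}

Let $d\ge3$ and let $T$ be large. Set
\[Q=(\log T)^2,\quad \eps=Q^{-14},\quad N=T^2,\quad \delta=\frac{c_0\eps}{\log N},\quad h=\delta T,\quad \Lambda=\delta^2T,\]
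where $c_0>0$ is the constant in \eqref{eq:gain} below. Thus $h$ and $\Lambda$ are equal to $T$ up to powers of $\log T$. Let $K=[-1,1]^d$ and $\cD=\overline{B(0,10d)}\times[e^{-2T},1]$. Write $\Xi(x,s)=\Gamma_{s,1}(x)$ and $\Xi(x)=\Xi(x,e^{-T})$.

\begin{proposition}\label{prop:high}
With probability tending to one as $T\to\infty$, the following holds for both signs $\iota=\pm$.
\begin{enumerate}
\item[(a)] In each of the $2^d$ unit cubes forming $K$, the set $\{x:\iota\Xi(x)\ge1.01h\}$ has volume at least $e^{-0.52\Lambda}$.
\item[(b)] There is a connected set $\cC^\iota\subset\cD$ on which $\iota\Xi\ge h/2$, and which contains $(x,e^{-T})$ for all $x\in K$ with $\iota\Xi(x)\ge h$, apart from an exceptional set of volume at most $e^{-0.53\Lambda}$.
\end{enumerate}
\end{proposition}

For $o_1,o_2\in K$, let $H(o_1,o_2)$ be the supremum of $\min_\pi\Xi$ over paths $\pi$ in $\cD$ from $(o_1,e^{-T})$ to $(o_2,e^{-T})$. Let $\Prob^{o_1,o_2}$ be the probability measure with density proportional to $e^{\delta\Xi(o_1)+\delta\Xi(o_2)}$. Thanks to concentration, the proposition reduces to an estimate in expectation.

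\begin{lemma}\label{lem:mean}
Uniformly over $o_1,o_2\in K$ with $|o_1-o_2|\ge e^{-T}$, we have $\E^{o_1,o_2}H(o_1,o_2)\ge(1-o(1))h$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
By symmetry take $\iota=+$. Let $h'=1.015h$, and let $\mathcal V$ be the volume of $\{\Xi\ge h'\}$ in a unit cube. Then $\E\mathcal V\ge T^{-1}e^{-h'^2/2T}$. The covariance of $\Xi(x)$ and $\Xi(x')$ is at most $\log^+(1/|x-x'|)$, so the exponential Chebyshev inequality gives $\E\mathcal V^2\le Ce^{-h'^2/T}$. By the Paley--Zygmund inequality, $\Prob(\mathcal V\ge e^{-0.52\Lambda})\ge cT^{-2}$. The largest level whose excursion set has volume at least $e^{-0.52\Lambda}$ is a $1$-Lipschitz function of $\Xi$. By concentration it therefore exceeds $1.01h$ with probability tending to one, which is (a).

The function $H$ is also $1$-Lipschitz, and the variances on $\cD$ are at most $2T$. So Lemma~\ref{lem:mean} gives $\Prob^{o_1,o_2}(H\le h/2)\le e^{-\Lambda/17}$. Undoing the change of measure,
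\[\Prob\big(\Xi(o_1)\ge h,\ \Xi(o_2)\ge h,\ H(o_1,o_2)\le h/2\big)\le C|o_1-o_2|^{-\delta^2}e^{-\Lambda-\Lambda/17}.\]
Pairs closer than $e^{-T}$ have volume $O(e^{-dT})$. Hence, with probability tending to one, the pairs in $K^2$ satisfying these three inequalities have volume at most $e^{-1.05\Lambda}$. By (a) and Fubini's theorem, there is $o_1$ with $\Xi(o_1)\ge h$ that belongs to such a pair only for a set of $o_2$ of volume at most $e^{-0.53\Lambda}$. Let $\cC^+$ be the component of $(o_1,e^{-T})$ in $\{\Xi\ge h/2\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
Choose Euclidean coordinates in which $o_1$ and $o_2$ lie in the plane $P=\R^2\times\{0\}$. Take a square lattice in $P$ with mesh of order $e^{-C_0T}$, for a large constant $C_0$, that has $o_1,o_2$ as vertices. Restrict it to the square with centre $o_1$ and side $6|o_1-o_2|$, and let $\cM$ be the set of midpoints of its edges. For $v:\cM\to\R$, let $H_0(v)$ be the maximum, over lattice paths from $o_1$ to $o_2$, of the minimum of $v$ along the path.

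Put $n=\lfloor T/\log N\rfloor-1$ and $r_j=N^{-j}$. Suppose that for each $z\in\cM$ the variables $e_1(z),\dots,e_{n+1}(z)$ are adapted to some filtration, and that $\|e_j(z)\|_*\le C\eps/Q$ conditionally on the past. Since $|\cM|\le e^{CT}$, an exponential moment bound gives
\begin{equation}\label{eq:max}
\E\max_{z\in\cM}\sum_j|e_j(z)|\le C\eps T/Q=o(h).
\end{equation}
All our errors will be of this form.

\step{A conformal bump:}

Let $\chi\ge0$ be smooth, non-zero and supported in $(-2,-1)$. For $z\in P$ and $t=\log|z|$, define
\[\rho(t)=\exp\Big(t+\int_t^0(1-\cos\eps\chi)\Big),\quad b(t)=\int_t^0\rho\sin\eps\chi,\quad S_\pm(z)=\rho(t)\frac z{|z|}\pm b(t)e_3 .\]
Since $\rho'^2+b'^2=\rho^2$, the map $S_\pm$ is conformal, with factor $\ell=\rho/|z|=1+O(\eps^2)$. It is affine near $0$ and equals the identity for $|z|\ge1/e$. Moreover
\[S_\pm(z)=z\pm\eps\omega(z)e_3+O(\eps^2),\qquad\omega(z)=\int_{\log|z|}^0e^t\chi(t)\,dt\ge0 .\]
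Let $\mathbf n$ be the unit normal to the image in $\R^3$ that is close to $e_3$. Extend $S_\pm$ by the formula $S_\pm(z)+\ell(z)(y_3\mathbf n(z)+\sum_{i\ge4}y_ie_i)$ for small $(y_3,\dots,y_d)$, and interpolate to the identity further away. We obtain diffeomorphisms $\Psi_\pm$ of $\R^d$, equal to the identity outside $B(0,1)$, such that $\|\Psi_\pm-\mathrm{id}\|_{C^2}\le C\eps$ and $D\Psi_\pm$ is a similarity at every point of $P$.

\step{Bending the plane:}

Choose smooth functions $\theta,\bar\theta\ge0$ with $\theta^2+\bar\theta^2=1$, $\theta=0$ on $(0,1]$ and $\theta=1$ on $[2,\infty)$. For $1\le j\le n$ put $\theta_j(s)=\theta(Qs/r_j)$ and $\bar\theta_j(s)=\bar\theta(Qs/r_j)$. Put also $\bar\theta_0=1_{s\le1}$ and $\theta_{n+1}=1_{s>e^{-T}}$. Take independent white noises $W_1,\dots,W_{n+1}$ and Poisson processes $\Pi_1,\dots,\Pi_n$ on $P$, where $\Pi_j$ has intensity $r_j^{-2}$. Define
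\[f_j(x)=\int\bar\theta_{j-1}(s)\theta_j(s)\,q\Big(\frac{x-y}s\Big)W_j(dy,ds),\qquad F=\sum_{j=1}^{n+1}f_j|_P .\]
The squared weights add up to $1_{(e^{-T},1]}$, so $F$ has the law of $\Gamma_{e^{-T},1}|_P$. For $j\le n$, let $\nu_j$ be the restriction to $P$ of the part of $\partial_3f_j$ that comes from scales $s\le Qr_j$.

Keep a point $p\in\Pi_j$ if no other point of $\Pi_j$ lies within $2r_j$ of it and $\dist(p,\{o_1,o_2\})\ge3r_j$. Give it the sign $\sigma_p$ of $\int_P\omega((z-p)/r_j)\nu_j(z)\,dz$. Let $\Phi_j$ act on the ball $B(p,r_j)$ around each kept point as a translated and rescaled copy of $\Psi_{\sigma_p}$, and as the identity elsewhere. Then
\begin{equation}\label{eq:Phi}
|\Phi_j-\mathrm{id}|\le C\eps r_j,\qquad|D\Phi_j-I|\le C\eps,\qquad|D^2\Phi_j|\le C\eps/r_j .
\end{equation}
At $z\in P$ the derivative $D\Phi_j(z)$ is a similarity with ratio $\ell_j(z)=1+O(\eps^2)$. The \emph{gain} at scale $r_j$ is the field
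\[Z_j=u_j\nu_j,\qquad u_j(z)=\eps r_j\sum_{p\text{ kept}}\sigma_p\,\omega((z-p)/r_j).\]
The field $F$ depends only on the parts of the $W_j$ that are even under $y_3\mapsto-y_3$, and $\nu_j$ depends only on the odd part of $W_j$. Hence \emph{$F,Z_1,\dots,Z_n$ are independent}. This is where the third dimension is used.

We have $Z_j=0$ within distance $2r_j$ of $\{o_1,o_2\}$, and $\E|Z_j|\le C\eps Q$ everywhere. If $\dist(z,\{o_1,o_2\})\ge4r_j$, then Mecke's formula and stationarity give, in units where $r_j=1$,
\begin{equation}\label{eq:gain}
\E Z_j(z)=\eps e^{-4\pi}\,\E\Big|\int_P\omega\nu_j\Big|\ge c_0\eps .
\end{equation}
Indeed, the scales $s\in[1,2]$ alone give $\int\omega\nu_j$ a fixed positive variance, because $\omega\ge0$ and $\partial_3q$ has constant sign on each side of $P$.

Write $\Phi^j=\Phi_1\circ\dots\circ\Phi_j$ and $\Phi=\Phi^n$, and put $s_*(z)=e^{-T}\prod_j\ell_j(z)$. Our surface is
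\[z\longmapsto(\Phi(z),s_*(z)).\]
It maps our square into $\cD$ and sends $o_i$ to $(o_i,e^{-T})$. Both $\Phi$ and $\log s_*$ are $e^T$-Lipschitz, and $|\log s_*+T|\le Cn\eps^2$. Also $\Phi$ maps $B(o_i,4r_j)$ into $B(o_i,5r_j)$, since the maps $\Phi_l$ with $l<j$ fix the latter ball.

We now build the noise $W$ that defines $\Xi$. Let $\lambda_j=(\det D\Phi_j)^{1/d}$. The bijection $\hat\Phi_j(y,s)=(\Phi_j(y),\lambda_j(y)s)$ preserves $s^{-d-1}dy\,ds$. Set
\[U_{n+1}=W_{n+1},\qquad U_j=\theta_jW_j+\bar\theta_j\cdot(\hat\Phi_j)_*U_{j+1},\qquad W=U_1 .\]
As $U_{j+1}$ is independent of $(W_j,\Pi_j)$, its push-forward is a white noise independent of $W_j$. By downward induction every $U_j$ is a white noise, and so is $W$.

\step{The field on the surface is the flat field plus the gains:}

We claim that
\begin{equation}\label{eq:compare}
\E\max_{z\in\cM}\Big|\Xi(\Phi(z),s_*(z))-F(z)-\sum_{j=1}^nZ_j(z)\Big|=o(h).
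\end{equation}
Fix $z\in\cM$. Put $z_j=\Phi_j\circ\dots\circ\Phi_n(z)$, $z_{n+1}=z$ and $\lambda^j=(\det D\Phi^j)^{1/d}$. Unfolding the definition of $W$ gives $\Xi(\Phi(z),s_*(z))=\sum_{j=1}^{n+1}\tilde f_j(z_j)$, where $\tilde f_1=f_1$ and, for $j\ge2$,
\[\tilde f_j(x)=\int\bar\theta_{j-1}(\lambda_{j-1}(y)s)\,\theta_j(s)\,q\Big(\frac{\Phi^{j-1}(x)-\Phi^{j-1}(y)}{\lambda^{j-1}(y)s}\Big)W_j(dy,ds).\]
For $j=n+1$, the factor $\theta_j(s)$ is to be replaced by the indicator of $\lambda^n(y)s>s_*(z)$. All other cutoffs equal one on the support of the integrand. This is because each map changes scales by a factor $1+O(\eps)$, while $r_l/r_{l+1}=N$. Given $(W_l,\Pi_l)_{l<j}$, the field $\tilde f_j-f_j$ is Gaussian, and we now estimate its kernel.

Let $s\le4r_{j-1}/Q$, $|x-z|\le s$ and $|x-y|\le2s$. Apply $\Phi_{j-1},\dots,\Phi_1$ in turn to the segment $[x,y]$. It lies within $Cs$ of $z$ when $\Phi_{j-1}$ is applied, and within $Cr_{l+1}$ of $z$ when $\Phi_l$ is applied for $l<j-1$. By \eqref{eq:Phi}, on this segment
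\[D\Phi^{j-1}=S\,(I+O(\tau_s)),\qquad\tau_s=\frac{\eps s}{r_{j-1}}+\frac{n\eps}N ,\]
where $S=D\Phi_1(z)\cdots D\Phi_{j-1}(z)$ is a similarity. In particular $\lambda^{j-1}(y)$ equals the ratio of $S$ up to a factor $1+O(\tau_s)$. Since $q$ is radial, the $q$-factors in $\tilde f_j$ and $f_j$ differ by $O(\tau_s)$, and their $x$-gradients differ by $O(\tau_s/s)$.

Points with $|x-y|>2s$ contribute to neither field. To see this, follow the ratio $|x-y|/s$ through the successive maps. Each map multiplies it by $1+O(\eps)$. As long as it is at most $3$, each map after the first multiplies it by $1+O(\eps/N)$, by the reasoning above. So a ratio that starts above $2$ stays above $1$.

Next, $\lambda_{j-1}(y)=1+O(\eps^2+\eps s/r_{j-1})$. Hence the weights $\bar\theta_{j-1}$ in the two fields differ by $O(\eps/Q)$, and only for $s$ of order $r_{j-1}/Q$. Summing over the $O(\log N)$ dyadic scales involved, we obtain for $j\le n$ that, conditionally on $(W_l,\Pi_l)_{l<j}$,
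\[\Big\|\sup_{B(z,r_j/Q)}|\tilde f_j-f_j|\Big\|_*\le C\eps/Q .\]
The same bound holds for $\tilde f_{n+1}(z)-f_{n+1}(z)$. The only new term there comes from the two lower cutoffs. They differ on a set of scales of logarithmic length $O(\eps/T)$, which adds a variance $O(\eps/T)$.

Finally, $z_j=z+u_j(z)e_3+O(\eps^2r_j)$, and this point lies in $B(z,r_j/Q)$. The suprema over that ball of the first and second derivatives of $f_j$ have norms $O(Q/r_j)$ and $O(Q^2/r_j^2)$. Also $\|\partial_3f_j(z)-\nu_j(z)\|_*\le C/(Qr_j)$. By Taylor's formula, $|f_j(z_j)-f_j(z)-Z_j(z)|$ is bounded by a function of $W_j$ whose norm is at most $C(\eps^2Q^2+\eps/Q)\le C\eps/Q$. Now \eqref{eq:max} proves \eqref{eq:compare}.

\step{The fluctuations of the gains are negligible:}

The gains fluctuate by as much as their means, so we cannot discard the fluctuations in the supremum norm. We show instead that they are hidden by $F$. In this step we work in units where $r_j=1$.

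Write $F=F'+\sum_{j\le n}\xi_j$ with independent summands, where $\xi_j$ comes from the scales in $[Q^{-4},2Q^{-4}]$. Let $\kappa\ge0$ be the covariance function of $\xi_j$, and $I=\int_P\kappa\asymp Q^{-8}$. Let $\bar Z_j$ be $Z_j$ truncated at $\pm\eps Q^4$, and put
\[\tilde Z_j=I^{-1}\kappa*\bar Z_j,\qquad\zeta_j=\tilde Z_j-\E\tilde Z_j .\]
With suprema taken over $B(z,2Q^{-4})$, we have
\[|\tilde Z_j(z)-Z_j(z)|\le2Q^{-4}\sup|\nabla Z_j|+(\eps Q^4)^{-1}\sup Z_j^2 .\]
The two suprema have norms $O(\eps Q^2)$ and $O(\eps^2Q^2)$. Therefore
\begin{equation}\label{eq:smooth}
\|\tilde Z_j(z)-Z_j(z)\|_*\le C\eps/Q .
\end{equation}

For $t\in[0,1]$ let $Y_j=\xi_j+t\tilde Z_j$. We claim that
\begin{equation}\label{eq:posterior}
\big\|\E[\zeta_j(z)\mid Y_j]\big\|_*\le C\eps/Q .
\end{equation}
By Jensen's inequality we may also condition on $\Pi_j$ and on the odd part of $W_j$ outside $B(z,Q)$. This information is independent of $\zeta_j(z)$, and it determines $\bar Z_j$ outside $B(z,2Q)$. After subtracting a known function we thus observe $\xi_j+\psi$, where $\psi=tI^{-1}\kappa*(\bar Z_j1_{B(z,2Q)})$ is independent of $\xi_j$. In the Cameron--Martin space of $\xi_j$,
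\[\|\psi\|\le I^{-1/2}\|\bar Z_j1_{B(z,2Q)}\|_{L^2}\le C\eps Q^9\le1 .\]
By Bayes' formula, the posterior mean of $\zeta_j(z)$ is a function $M$ of the observation. Its derivative in a unit Cameron--Martin direction $e$ is the posterior covariance of $\zeta_j(z)$ and $\langle\psi,e\rangle$. So $M$ is Lipschitz in these directions with constant $C\eps Q^4\cdot\eps Q^9=C\eps/Q$. It follows that $M(\xi_j+\psi)=M(\xi_j)+O(\eps/Q)$, and that $M(\xi_j)$ is subgaussian about its mean at scale $\eps/Q$. Since $\E M(\xi_j+\psi)=0$, we get \eqref{eq:posterior}.

For each $t$, the values of $F+t\sum_j\zeta_j$ on $\cM$ are almost surely distinct. So $H_0$ equals the value at a unique point $z_t$, and its derivative in $t$ is $\sum_j\zeta_j(z_t)$. The point $z_t$ is a function of $(F',Y_1,\dots,Y_n)$, and the pairs $(\xi_j,\tilde Z_j)$ are independent of each other and of $F'$. Hence
\[\Big|\E\sum_j\zeta_j(z_t)\Big|\le\E\max_{z\in\cM}\sum_j\big|\E[\zeta_j(z)\mid Y_j]\big| .\]
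Using \eqref{eq:max} and \eqref{eq:posterior}, and integrating over $t$, we find
\begin{equation}\label{eq:absorb}
\E H_0\Big(F+\sum_j\zeta_j\Big)=\E H_0(F)+o(h).
\end{equation}

\step{The flat field and the conclusion:}

Call an edge of the infinite lattice open if $F\ge0$ at its midpoint. This bond percolation is invariant under the symmetries of the lattice. It is positively associated because $k\ge0$ \cite{P}. It is self-dual because $F$ is stationary and symmetric, so rectangles are crossed in the short direction with probability at least $1/2$. By \cite[Theorem~1]{KT}, for invariant and positively associated bond percolation on $\Z^2$, such a bound implies that rectangles of any fixed aspect ratio are crossed in the long direction with probability at least some $c>0$, uniformly in their size.

By concentration, the highest level at which $F$ crosses such a rectangle has mean at least $-C\sqrt T$, and it is subgaussian at scale $\sqrt T$. We can join $o_1$ to $o_2$ using crossings of $O(T)$ such rectangles, arranged in dyadic annuli around the two points, together with $O(1)$ single edges. Thus
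\begin{equation}\label{eq:flat}
\E H_0(F)\ge-C\sqrt{T\log T}=-o(h).
\end{equation}

Passing to $\Prob^{o_1,o_2}$ adds to $\Xi$ the deterministic function
\[m(x,s)=\delta\sum_{i=1}^2\int_{\max(s,e^{-T})}^1k\Big(\frac{x-o_i}u\Big)\frac{du}u\ge0 .\]
Fix $z\in\cM$, and let $l$ be the number of $j\in\{1,\dots,n\}$ with $\dist(z,\{o_1,o_2\})<4r_j$. By \eqref{eq:gain}, \eqref{eq:smooth} and the properties of the surface,
\begin{align*}
\sum_j\E\tilde Z_j(z)&\ge c_0\eps(n-l)-C\eps Q-Cn\eps/Q,\\
m(\Phi(z),s_*(z))&\ge\delta\,(l\log N-Cn\eps^2-C).
\end{align*}
Since $\delta\log N=c_0\eps$, the sum of the right-hand sides is $(1-o(1))h$, uniformly in $l$.

The surface turns lattice paths into paths in $\cD$. If $C_0$ is large, the maximal oscillation of $\Xi+m$ along the image of an edge has expectation at most one, because the H\"older-$1/3$ norm of $\Xi+m$ on $\cD$ has expectation at most $e^{CT}$. Combining this with \eqref{eq:max}, \eqref{eq:compare} and \eqref{eq:smooth} gives
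\[\E^{o_1,o_2}H(o_1,o_2)\ge\E H_0\Big(F+\sum_j\zeta_j\Big)+(1-o(1))h .\]
The lemma now follows from \eqref{eq:absorb} and \eqref{eq:flat}.
\end{proof}

\subsection{Measurability in dimensions three and above}

Write $X=\cos(\beta\Gamma)$ and $\cG=\cG_\beta$ in case (i), and $X=\wick{\Gamma^2}$ and $\cG=\{\pm1\}$ in case (ii). Theorem~\ref{thm:main} is a consequence of the following statement.

\begin{proposition}\label{prop:two}
Let $d\ge3$, and in case \textup{(i)} let $\beta$ be small enough. If $\Gamma,\Gamma'$ are two copies of the field, coupled in any way such that $X=X'$ on $V$, then almost surely $\Gamma'=\gamma\Gamma$ on $V$ for some $\gamma\in\cG$.
\end{proposition}

Indeed, we may sample $\Gamma'|_V$ from the conditional law of $\Gamma|_V$ given $X|_V$, as a measurable function of $X|_V$ and an independent uniform variable. Almost any fixed value of that variable then gives the map $\Theta$.

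Since $\Gamma$ is not constant on any open set, $\gamma$ is unique when it exists. By connectedness, it is enough to take for $V$ a cube with closure in $U$, and to prove the identity on any smaller concentric cube $V'$. We treat case (i), and give the changes for (ii) at the end.

Near $\overline V$, the covariances of $\Gamma$ and $\Gamma_{0,1}$ differ by a smooth kernel. After a cutoff, the positive and negative spectral parts of this kernel are the covariances of smooth Gaussian fields $G_+$ and $G_-$. Taking these independent of the rest, $\Gamma+G_-$ and $\Gamma_{0,1}+G_+$ have the same law. As in \cite{JSW2}, we may therefore write
\[\Gamma=\Gamma_{0,1}+G\quad\text{on }V,\]
with $G$ smooth, though not necessarily independent of $W$. We do the same for $\Gamma'$, with a noise $W'$.

Put $\Gamma_s=\Gamma_{s,1}+G$. Let $\mu_s$ be the imaginary chaos of $\Gamma_{0,s}$, and define real distributions $M^1_s,M^2_s$ by $\mu_s=1+i\beta M_s^1+\beta^2M_s^2$. There is a deterministic smooth function $w>0$ such that $\mu=ws^{-\beta^2/2}e^{i\beta\Gamma_s}\mu_s$ for all $s\le1$. Hence
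\begin{equation}\label{eq:Xs}
X_s:=s^{\beta^2/2}(X/w)*\varphi_s=\Re\big[(e^{i\beta\Gamma_s}\mu_s)*\varphi_s\big]
\end{equation}
is the same for both copies, at distance more than $s$ from $\partial V$.

Let $L=T^{2/3}$. We will fix $T$ large and then take $\beta$ small, in particular such that $\pi/\beta>100T^2$. For a distribution $M$, let $|M|_{x,s}$ be the supremum of $|\langle M,s^{-d}\psi((\cdot-x)/s)\rangle|$ over $\psi\in C_c^\infty(B(0,1))$ with $\|\psi\|_{C^d}\le1$.

A \emph{box} is a pair $(a,\varrho)$ with $\varrho=2^{-m}$ and $a\in\varrho\Z^d$. Its \emph{neighbours} are the boxes $(a\pm\varrho e_i,\varrho)$. Its \emph{children} are the boxes $(a',\varrho/2)$ with $a'\in a+\frac\varrho2\{0,1\}^d$. We attach to it the images $K(a,\varrho)$ and $\cD(a,\varrho)$ of $K$ and $\cD$ under $(x,s)\mapsto(a+\varrho x,\varrho s)$. Labels below are only considered for boxes with $B(a,12d\varrho)\subset V$. A box is \emph{regular} if the following conditions hold.
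\begin{enumerate}
\item[(R1)] The field $(x,s)\mapsto\Gamma_{\varrho s,\varrho}(a+\varrho x)$ satisfies (a) and (b) of Proposition~\ref{prop:high}.
\item[(R2)] For all $(x,s)\in\cD(a,\varrho)$ we have $|\Gamma_{s,\varrho}(x)|\le T^2$, $|\Gamma_{0,s}*\varphi_s(x)|\le L$, and $|\Gamma_{s',s}(x)|\le L$ for $s'\in[s/2,s]$. If $s$ is a power of two, then also $|M^1_s|_{x,s}\le L$ and $|M^2_s|_{x,s}\le L^2$.
\item[(R3)] For all $(x,s)\in\cD(a,\varrho)$ and $1\le|\alpha|\le d$, we have $s^{|\alpha|}|\partial^\alpha\Gamma_s|\le L$ on $B(x,s)$.
\end{enumerate}

The first of our two lemmas matches the copies locally. The second will show that regular boxes are abundant.

\begin{lemma}\label{lem:label}
To each box that is regular for both copies we can assign a label $\gamma\in\cG$ such that $|(\Gamma'-\gamma\Gamma)*\varphi_\varrho|\le11T^2$ on $K(a,\varrho)$. If a neighbour or a child is also regular for both copies, it has the same label.
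\end{lemma}

\begin{proof}
Call the points of $\cF=(\pi/\beta)\Z$ \emph{folds}, and let $[t]=\dist(t,(2\pi/\beta)\Z)$.

\step{The copies agree up to folding:}

Let $(x,s)\in\cD(a,\varrho)$, with $s$ a power of two. By \eqref{eq:Xs},
\[X_s(x)=\Re(e^{i\beta\Gamma_s(x)}J),\qquad J=\big\langle\mu_s,\varphi_s(\cdot-x)e^{i\beta(\Gamma_s-\Gamma_s(x))}\big\rangle .\]
Expanding $\mu_s$ and using (R2) and (R3), we get $|\Im J|\le C\beta L$ and $|\Re J-1|\le C\beta^2L^2$. Thus $X_s(x)=\cos(\beta\Gamma_s(x)+O(\beta L))+O(\beta^2L^2)$, and the same holds for $\Gamma'$. Since $|\cos t-\cos t'|\ge c|t-t'|^2$ on $[0,\pi]$, we conclude that
\begin{equation}\label{eq:fold}
\big|[\Gamma_s(x)]-[\Gamma'_s(x)]\big|\le CL\quad\text{on }\cD(a,\varrho),
\end{equation}
where (R2) extends the bound to all $s$.

The group $\cG$ acts simply transitively on the components of $\R\setminus\cF$. Wherever $\Gamma_s(x)$ and $\Gamma'_s(x)$ are not folds, let $\gamma(x,s)$ be the element that maps the component of the former to that of the latter. This function is locally constant. By \eqref{eq:fold}, it is defined at every point of $\cD(a,\varrho)$ with $\dist(\Gamma_s(x),\cF)>CL$, and at such points $|\Gamma'_s(x)-\gamma(x,s)\Gamma_s(x)|\le CL$.

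\step{Definition of the label:}

Let $v=\Gamma_\varrho(a)$. On $\cD(a,\varrho)$ we have $\Gamma_s=v+\Gamma_{s,\varrho}+O(L)$, and so $|\Gamma_s-v|\le2T^2$. Call a sign $\iota$ \emph{admissible} if $v+\iota[h/1000,3T^2]$ contains no fold. At least one sign is admissible. For an admissible sign, $\Gamma_s$ stays at distance at least $h/4\gg L$ from $\cF$ on the rescaled set $\cC^\iota$. Hence $\gamma(x,s)$ takes a single value $\gamma^\iota$ on that set.

We claim that $\gamma^+=\gamma^-$ when both signs are admissible. If there is no fold within $3T^2$ of $v$, then $\gamma(x,s)$ is constant on $\cD(a,\varrho)$ and the claim is clear. Otherwise there is a fold $f$ with $|f-v|\le h/1000$. By \eqref{eq:fold} there is then a fold $f'$ with $[f']=[f]$ and $|f'-\Gamma'_\varrho(a)|\le h/1000+CL$, and
\[\big||\Gamma_s-f|-|\Gamma'_s-f'|\big|\le CL\quad\text{on }\cD(a,\varrho).\]
Both $\gamma^+$ and $\gamma^-$ map $f$ to $f'$. If they differ, then $\Gamma'_s-f'$ has the same sign on $\cC^+$ and on $\cC^-$, say positive.

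Take $s=\varrho e^{-T}$ and consider the points $x\in K(a,\varrho)$ with $\Gamma'_{s,\varrho}(x)\le-1.01h$. By (a) for $\Gamma'$, they have volume at least $\varrho^de^{-0.52\Lambda}$. At each of them $\Gamma'_s(x)-f'\le-1.008h$. Therefore $|\Gamma_{s,\varrho}(x)|\ge h$, while $(x,s)\notin\cC^+\cup\cC^-$. By (b) for $\Gamma$, such points have volume at most $2\varrho^de^{-0.53\Lambda}$. This contradiction proves the claim.

Define the label as $\gamma^\iota$ for any admissible $\iota$. At a point of $\cC^\iota$ we have $|\Gamma'_s-\gamma^\iota\Gamma_s|\le CL$, and each copy varies by at most $4T^2$ over $\cD(a,\varrho)$. Since $\Gamma*\varphi_\varrho=\Gamma_\varrho+O(L)$ on $K(a,\varrho)$, the stated bound follows.

\step{Adjacent boxes:}

For a neighbour or a child, $v$ changes by $O(L)$. The two boxes therefore have a common admissible sign $\iota$, namely the one pointing away from the fold nearest to $v$. One of the $2^d$ subcubes of the second box lies in $K(a,\varrho)$. By (a), this subcube contains a set of volume at least $(\varrho/2)^de^{-0.52\Lambda}$ on which $\iota$ times the field in (R1) for the second box, at its scale $e^{-T}$, is at least $1.01h$. By (R2), the corresponding quantity for the first box is at least $h$ on this set.

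By (b), some $x$ in this set is exceptional for neither box. For a neighbour, $(x,\varrho e^{-T})$ then lies in both sets $\cC^\iota$. For a child, the segment from $(x,\varrho e^{-T})$ to $(x,\varrho e^{-T}/2)$ joins the two sets, and along it $\Gamma_s$ stays far from $\cF$ by (R2). In both cases the labels agree.
\end{proof}

Condition (R3) has long-range dependence, which we handle by sorting its failures by scale. Fix $\varrho$, and measure distances in $\varrho\Z^d$ in lattice steps with the $\ell^\infty$ norm. The \emph{size} of a lattice cube is the number of sites along a side. We define two kinds of \emph{defects} of $W$.
\begin{itemize}
\item The single site $a$ is a defect if (R1) or (R2) fails for $(a,\varrho)$ or for one of its children. It is also a defect if (R3), with $\Gamma_{s,\varrho}$ and $L/2$ in place of $\Gamma_s$ and $L$, fails for one of these boxes.
\item For $i\ge0$, the lattice cube of radius $2^i$ around $a$ is a defect if $\varrho^{|\alpha|}|\partial^\alpha\Gamma_{2^i\varrho,2^{i+1}\varrho}|>2^{-i/2}L/20$ somewhere in $B(a,12d\varrho)$, for some $1\le|\alpha|\le d$.
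\end{itemize}
Once $\varrho$ is so small that $G$ contributes less than $L/4$ to (R3), a site that lies in no defect has a regular box and regular children.

A \emph{chain} is a finite sequence of lattice cubes in which consecutive cubes are at distance at most one and non-consecutive cubes are disjoint. Let $R(a)$ be the supremum of the total sizes $r$ of chains that start within distance $r$ of $a$ and in which defects of $W$ account for at least half of the total size. Put $R(a)=0$ if there is no such chain. The law of the process $R$ does not depend on $\varrho$, and it is stationary and ergodic under lattice translations.

\begin{lemma}\label{lem:peierls}
If $T$ is large and then $\beta$ is small, $\Prob(R(a)\ge r)\le100^{-r}$ for all integers $r\ge1$.
\end{lemma}

\begin{proof}
Given $p>0$, we first arrange that a cube of size $r$ is a defect with probability at most $p^r$. For the second kind of defect, the probability is at most $\exp(-c2^iL^2)$.

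For the first kind, (R1) is covered by Proposition~\ref{prop:high}. The remaining conditions can be checked on $e^{CT}$ regions of unit size after rescaling. Those that do not involve $M^1_s,M^2_s$ fail on a given region with probability at most $e^{-cL^2}$. As $\beta\to0$, the Wiener chaos expansion shows that $(M^1_s,M^2_s)\to(\Gamma_{0,s},-\frac12\wick{\Gamma_{0,s}^2})$ in $L^2(\Omega;H^{-d}_{\mathrm{loc}})$. The local norms of these limits have Gaussian and exponential tails respectively. So for small $\beta$ the last two conditions in (R2) also fail on a given region with probability at most $e^{-cL^2}$. As $L^2=T^{4/3}$, a union bound suffices.

Defects of different sizes depend on disjoint ranges of scales of $W$. A defect of size $r$ depends only on $W$ within distance $Cr$. Hence the cubes of a chain split into a bounded number of classes, each consisting of independent events. A marked subfamily of total size at least $r/2$ thus consists entirely of defects with probability at most $p^{cr}$. There are at most $C^r$ chains of total size $r$ that start within distance $r$ of $a$ and carry a marked subfamily. It remains to take $p$ small.
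\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Fix $T$ and $\beta$ as in Lemma~\ref{lem:peierls}. From now on constants may depend on $T$, $\beta$, $g$ and the cubes.

\step{There is a global label:}

Colour a site black if it lies in a defect of $W$ or of $W'$. Consider the clusters of black sites for $\ell^\infty$-adjacency, and fill each of them by adding the finite components of its complement. A site in no filled cluster is called \emph{exposed}.

Suppose that $a$ lies in a filled cluster of diameter $r$. Two points of the cluster at distance $r$ are joined by a chain of defects, of total size at least $r+1$, which starts within distance $r$ of $a$. One of the two noises accounts for half of this size. Hence $r+1\le\max(R(a),R'(a))$, and the same argument excludes infinite clusters. In particular there is an exposed site within distance $R(a)+R'(a)$ of $a$. By the Borel--Cantelli lemma, almost surely for all large $m$, every filled cluster at level $\varrho=2^{-m}$ that meets $V$ has diameter at most $m^2$.

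The outer boundary of a finite $\ell^\infty$-connected set is connected by nearest-neighbour steps \cite{T}. So a lattice path between two exposed sites can be diverted around the maximal filled clusters that it meets. This gives a path of non-black sites within distance $m^2+1$ of the original one. Fix a cube $V''$ strictly between $V'$ and $V$. By Lemma~\ref{lem:label}, all exposed sites in $V''$ have the same label $\gamma_m$.

The children of a macroscopic path of non-black sites form a connected set of boxes that are regular for both copies and have label $\gamma_m$. This set is too large to lie in a filled cluster of the next level, so it contains an exposed site of that level. Thus $\gamma_{m+1}=\gamma_m$ for all large $m$. Call the common value $\gamma$, and put $D=\Gamma'-\gamma\Gamma$ and $D^s=D*\varphi_s$.

\step{The difference is a bounded function:}

Let $x\in V'$, let $a$ be the nearest site, and put $r=1+R(a)+R'(a)$. Comparing $x$ with a nearby exposed site, we get for large $m$
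\[|D^\varrho(x)|\le11T^2+Cr\varrho\sup_{B(x,Cr\varrho)\cap V''}\big(|\nabla\Gamma^\varrho|+|\nabla\Gamma'^\varrho|\big).\]
For a deterministic $r$, the supremum multiplied by $\varrho$ has $L^4(\Omega)$ norm at most $Cr^d$. By Lemma~\ref{lem:peierls}, the right-hand side is therefore bounded in $L^2(\Omega\times V')$, uniformly in $m$. Fatou's lemma gives $\liminf_m\|D^\varrho\|_{L^2(V')}<\infty$ almost surely. Hence $D\in L^2(V')$, and $D^s\to D$ in $L^2_{\mathrm{loc}}(V')$.

Fix a cube with rational corners in $V'$. By the mean ergodic theorem, applied to each copy separately, at least $90\%$ of its sites have $R=R'=0$ with probability tending to one. These sites are exposed. So almost surely $|D|\le12T^2$ on at least $90\%$ of every such cube. By the Lebesgue density theorem,
\begin{equation}\label{eq:bounded}
|D|\le12T^2<2\pi/\beta\quad\text{almost everywhere in }V'.
\end{equation}

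\step{The difference vanishes:}

Let $Y_s=X_se^{-i\beta\Gamma^s}$ on $V'$. We have $2Y_s=Y_s^++Y_s^-$, where the two terms are obtained by putting $\mu$ and $\bar\mu$ in place of $X$. Both are bounded in $L^2(\Omega)$, uniformly in $x$ and $s$. For $x'\in B(x,s)$, both $\E\Gamma(x')\Gamma^s(x)$ and $\E\Gamma^s(x)^2$ equal $\log(1/s)+g(x,x)+o(1)$ plus a bounded function of $(x'-x)/s$. The Gaussian formula for exponential moments then shows that
\[\E Y_s^+(x)\to2c(x)\ \text{ for some deterministic }c(x)>0,\qquad\E Y_s^-(x)=O(s^{2\beta^2}).\]
For fixed $x\ne y$, the covariance of $\Gamma(x')-\Gamma^s(x)$ and $\Gamma(y')-\Gamma^s(y)$ tends to zero, uniformly in $x'\in B(x,s)$ and $y'\in B(y,s)$. The same formula then gives $\operatorname{Cov}(Y_s^\pm(x),Y_s^\pm(y))\to0$. By dominated convergence, $\int\psi Y_s\to\int\psi c$ in $L^2(\Omega)$ for every bounded $\psi$. The same holds for $Y'_s=X_se^{-i\beta\Gamma'^s}$.

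Using a countable dense set of test functions and Fatou's lemma, we find almost surely a sequence $s\to0$ along which both $Y_s$ and $Y'_s$ converge weakly to $c$ in $L^2(V')$. But $Y'_s$ equals $Y_se^{-i\beta D^s}$ or $\overline{Y_s}e^{-i\beta D^s}$, according to the sign in $\gamma$. Also $e^{-i\beta D^s}\to e^{-i\beta D}$ boundedly and in measure. Hence $c=ce^{-i\beta D}$ almost everywhere, and \eqref{eq:bounded} forces $D=0$.

\step{The Wick square:}

In case (ii) take $\cF=\{0\}$, $[t]=|t|$, $M_s^1=\Gamma_{0,s}$ and $M^2_s=\wick{\Gamma_{0,s}^2}$. Up to a deterministic function, $X$ equals $\Gamma_s^2+2\Gamma_sM_s^1+M_s^2$. In a regular box, the convolution of this expression with $\varphi_s$ is $t^2+O(L|t|+L^2)$, where $t=\Gamma_s(x)$. This gives \eqref{eq:fold}. The arguments up to the conclusion $D\in L^2(V')$ then apply unchanged.

To finish, note that $X*\varphi_s=(\Gamma^s)^2-\E(\Gamma^s)^2+\eta_s$, where
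\[\eta_s(x)=\int\varphi_s(x'-x)\,\wick{(\Gamma(x')-\Gamma^s(x))^2}\,dx'\]
is bounded in $L^2(\Omega)$. Hence $D^s(2\gamma\Gamma^s+D^s)=\eta_s-\eta'_s$ is bounded in measure on $\Omega\times V'$. Since $|\Gamma^s|\to\infty$ and $D^s\to D$ in measure, we get $D=0$.
\end{proof}

\subsection{Non-measurability in dimension two}

In the plane the field can be reflected inside a level loop without any change in its even observables. We use the Miller--Sheffield coupling, see \cite{ASW}. In this coupling
\[\Gamma=\sum_j(2\lambda\sigma_j+\Gamma_j)1_{O_j},\]
where $\lambda>0$ is a constant and the $O_j$ are the interiors of the loops of a $\mathrm{CLE}_4$. Given the loops, the $\sigma_j$ are independent fair signs and the $\Gamma_j$ are independent zero boundary free fields in the $O_j$. Let $A=U\setminus\bigcup_jO_j$. By \cite{SSW}, $\Prob(\dist(z,A)\le r)=r^{1/8+o(1)}$ as $r\to0$, locally uniformly in $z\in U$.

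\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Let $O_1$ be the loop interior that contains a fixed point of $V$. Define $\Gamma'$ by changing $(\sigma_1,\Gamma_1)$ to $(-\sigma_1,-\Gamma_1)$. Then $\Gamma'$ is again a free field. It equals $-\Gamma$ in $O_1$ and $\Gamma$ outside $\overline{O_1}$.

The Wick power $\wick{\Gamma^{2l}}$ is a limit of even polynomials in $\Gamma^s(x)$, and it belongs to $H^{-\eta}_{\mathrm{loc}}$ for every $\eta>0$. So $S=\wick{\Gamma^{2l}}-\wick{\Gamma'^{2l}}$ belongs to these spaces and is supported in $A$. Let $\psi\in C_c^\infty(U)$. Let $\chi_r$ be a smooth cutoff that equals one near $A$, is supported within distance $r$ of $A$, and satisfies $|\nabla\chi_r|\le C/r$. Then $\langle S,\psi\rangle=\langle S,\psi\chi_r\rangle$. By interpolation, $\E\|\psi\chi_r\|_{H^\eta}^2\le r^{1/8-2\eta+o(1)}$, which tends to zero for small $\eta$. Hence $S=0$.

For $\beta^2<2$ we have
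\[\cos(\beta\Gamma)=\sum_{l\ge0}\frac{(-1)^l\beta^{2l}}{(2l)!}\,\wick{\Gamma^{2l}},\]
with convergence in $L^2(\Omega)$ after testing against $\psi$. So $\Gamma$ and $\Gamma'$ have the same cosine and the same Wick square. If either of these determined the field on $V$ up to the relevant group, then $\Gamma'|_V$ would almost surely lie in the orbit of $\Gamma|_V$. However, with positive probability $V$ meets both $O_1$ and its exterior. On that event $\Gamma'|_V$ is not in this orbit, because $\Gamma$ is not constant on any open set.
\end{proof}

\end{document}
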